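\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cR}{\check R}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sS}{\mathsf S}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\begin{document}

\begin{center}
{\Large\bf Minimal matrix product operator representations for all polynomials in the local conserved quantities of the Heisenberg chain}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

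\section*{Abstract}
{\bf
We determine the minimal bulk bond dimension of a matrix product operator (MPO) for an arbitrary polynomial in the local conserved quantities of the Heisenberg chain, and we construct an MPO that attains it.
For a polynomial of degree $m$ in a charge of range $k$, it is the coefficient of $q^m$ in $(1-q)^{-2}\prod_{j\ge1}(1+3q^{2j-1})^{k-1}$.
The case $m=1$ is the value $3k-1$ of Yamada and Fukai, and $k=2$ gives the sequence $5,9,16,32,51,79,110$ found numerically for powers of the Hamiltonian.
The general formula is written with Schur functions and depends on the model only through the local dimension.
It holds for every regular $R$-matrix with a nondegenerate coupling, including those of the $\mathrm{SU}(N)$ and XYZ chains.
}

\tableofcontents

\section{Introduction}

A spin chain that comes from a regular solution of the Yang--Baxter equation has infinitely many commuting local conserved quantities, or charges, $Q_2=H,Q_3,Q_4,\dots$~\cite{Baxter,Luscher}.
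Here $Q_k$ is a sum of operators on $k$ adjacent sites.
Polynomials in the charges are conserved too.
They give the moments of the charges in a state, and they are the terms in the series expansions of the time evolution operator and of generalized Gibbs ensembles.

Closed expressions for the charges were first obtained for the Heisenberg chain and its $\mathrm{SU}(N)$ version~\cite{Anshelevich,GM}.
The XYZ, Temperley--Lieb and Hubbard chains followed much later~\cite{NF,NH,Fukai}.

Matrix product operators (MPOs) describe the charges more compactly.
Commuting MPO families for the Heisenberg chain appear in~\cite{Katsura,IMP}.
Yamada and Fukai~\cite{YF} wrote $Q_k$ itself as an MPO of bond dimension $3k-1$, or $(N^2-1)(k-1)+2$ for $\mathrm{SU}(N)$.
MPOs for the charges of the XYZ chain were then found in~\cite{FGVV,FY}; see also~\cite{Yashin}.
Minimal representations of the first few charges of the spin-1 Takhtajan--Babujian chain were studied in~\cite{ZY}.

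Much less is known about products of charges.
Multiplying MPOs gives a bond dimension that is exponential in the number of factors, for example $5^n$ for $H^n$.
Numerical compression gives far smaller values~\cite{FND,HMS}, and the compression of powers of $H$ is used in time evolution algorithms~\cite{VD}.
For any nearest-neighbour chain of local dimension $d$, the Schmidt rank of $H^n$ is at most $(nd)^{O(\sqrt n)}$~\cite{AKLV}, and upper bounds of this type are developed further in~\cite{MKVK}.
We know of no exact formula for $H^n$, and of none for mixed products of charges.

In this work we solve the problem for the whole algebra generated by the charges.
We compute the operator Schmidt rank of every polynomial in the charges, on open chains and on rings, and we give a site-independent MPO tensor of exactly that size.
The result reduces to product formulas for polynomials in one charge and for generic polynomials.
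In both cases the logarithm of the bond dimension grows as the square root of the degree, with an explicit constant.
The bond dimension of~\cite{YF} is the case of degree one.

Section 2 reviews the charges.
Section 3 states the results.
Section 4 derives them from a normal form for a square array of $R$-matrices, and Section 5 gives a summary and open problems.
The normal form, the boundary treatment and the recursion for the MPO are proved in the appendices.

\section{Local conserved quantities of the Heisenberg chain and its generalizations}

\subsection{$R$-matrix and charges}

Let $V=\mathbb C^d$, $d\ge2$, be the space of one site, and put $\kappa=d^2-1$.
Let $\cR(u)=1+uh+O(u^2)$ be a power series with coefficients in $\End(V\otimes V)$.
We write $\cR_j$ and $h_j$ for the action on the sites $j,j+1$, and we assume
\begin{equation}\label{ybe}
\cR_1(u)\cR_2(u+v)\cR_1(v)=\cR_2(v)\cR_1(u+v)\cR_2(u),\qquad \cR(u)\cR(-u)=1 .
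\end{equation}
Choose traceless matrices $\tau^1,\dots,\tau^\kappa$ with $\tr\tau^\alpha\tau^\beta=\delta_{\alpha\beta}$, and expand
\begin{equation}
h=\sum_{\alpha,\beta}g_{\alpha\beta}\,\tau^\alpha\otimes\tau^\beta+(\text{one-site terms}).
\end{equation}
Throughout the paper we assume that the coupling is \emph{nondegenerate}: $\det g\ne0$.

For the Heisenberg chain ($d=2$) and the $\mathrm{SU}(N)$ chain ($d=N$), we have $\cR(u)=(1+uP)/(1+u)$ with $P$ the permutation, and $g$ is the unit matrix.
The XXZ and XYZ chains~\cite{Baxter} are nondegenerate when $J_xJ_yJ_z\neq0$.

The densities of the charges are defined by
\begin{equation}\label{dens}
\sum_{k\ge1}u^{k-1}Q_{k+1,j}=\cdots\cR_{j+2}^{-1}\cR_{j+1}^{-1}\,\bigl(\cR_j^{-1}\cR_j'\bigr)\,\cR_{j+1}\cR_{j+2}\cdots ,
\end{equation}
where every $R$-matrix has argument $u$.
The density $Q_{k,j}$ acts on the sites $j,\dots,j+k-1$.
On a long ring, the sums $Q_k=\sum_jQ_{k,j}$ are the Taylor coefficients of the logarithmic derivative of the transfer matrix, so they commute~\cite{Luscher}.

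On an open chain, $Q_k$ denotes the sum of the densities that fit in the chain, plus arbitrary operators on the first $k$ and on the last $k$ sites.
These boundary terms will not affect any result.
The charges in~\cite{GM,YF} are linear combinations of $1,Q_2,\dots,Q_k$, so the bulk terms represented in~\cite{YF} are included.

\subsection{Nested products}

Let $M$ be the $\kappa\times\kappa$ matrix with operator entries $M^{\alpha\beta}=[\tau^\alpha,\tau^\beta]$.
Up to normalization, it is the building block of~\cite{YF}.
As an operator on $\mathbb C^\kappa\otimes V$ it is, up to sign, the split Casimir operator of $sl_d$ in the product of the adjoint and vector representations.
The eigenvalues of that operator belong to $\{1,-1,-d\}$, so $M$ is invertible.
We have
\begin{equation}\label{nest}
[\tau^\alpha_j,h_j]=\sum_\beta(M_j\,g)^{\alpha\beta}\,\tau^\beta_{j+1}+(\text{an operator on site }j).
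\end{equation}
By~\eqref{dens}, the part of $Q_{k,j}$ that is traceless on both of its end sites is therefore
\begin{equation}\label{top}
\sum_{\alpha,\beta}\tau_j^\alpha\,(g\,M_{j+1}\,g\cdots M_{j+k-2}\,g)^{\alpha\beta}\,\tau^\beta_{j+k-1}\neq0 .
\end{equation}
Thus $Q_k$ has range exactly $k$.

\subsection{Polynomials in the charges}

We give $Q_{k+1}$ the \emph{weight} $k$.
Let $f$ be a polynomial in the charges of weight at most $n$, where $n\geq1$.
Replacing each $Q_{k+1}$ by the power sum $p_k$ turns $f$ into a symmetric function $F$ of degree at most $n$.
Our notation for symmetric functions is that of~\cite{Macdonald}, and $\langle\cdot,\cdot\rangle$ is the bilinear Hall product, with $\langle p_\mu,p_\nu\rangle=z_\mu\delta_{\mu\nu}$.

Let $\cO$ be the ring of symmetric functions modulo those of degree greater than $n$.
In $\cO$ we may take $p_k=u_1^k+\dots+u_n^k$.
Define
\begin{equation}\label{gen}
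K=\sum_{k=1}^n\frac{p_k}{k}\,Q_{k+1},\qquad Z=e^K,\qquad f(Q)=\langle F,Z\rangle .
\end{equation}
On a ring, $f(Q)$ is the usual value of the polynomial.
On an open chain the charges may fail to commute at the ends, and~\eqref{gen} prescribes the symmetric ordering.
For a polynomial in a single charge there is no ambiguity.

\section{MPO representation for polynomials in the charges}

The operator Schmidt rank across a cut is the least number of terms in a decomposition $\sum_ix_i\otimes y_i$ over the two sides.
No MPO can have a smaller bond dimension at that cut.

\subsection{MPO for the square of the Hamiltonian}

Cut the Heisenberg chain between the sites $0$ and $1$, so that $H=H_-+H_++\boldsymbol\sigma_0\cdot\boldsymbol\sigma_1$ in terms of Pauli matrices.
Then
\begin{equation}
H^2=H_-^2+2H_-H_++H_+^2+\{H_-,\boldsymbol\sigma_0\}\cdot\boldsymbol\sigma_1+\boldsymbol\sigma_0\cdot\{H_+,\boldsymbol\sigma_1\}+3-2\,\boldsymbol\sigma_0\cdot\boldsymbol\sigma_1 .
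\end{equation}
Only nine operators occur on the left, although the product of two MPOs has bond dimension $25$.
Three of them carry no spin index, namely $1$, $H_-$ and $H_-^2$.
The others form two triplets, $\boldsymbol\sigma_0$ and $\{H_-,\boldsymbol\sigma_0\}$.
In the general formula, operators with $r$ spin indices come with multiplicity $\kappa^r$, and Schur functions count the multiplets.

\subsection{Building blocks}

Let $s_{(a|b)}$ be the Schur function of the hook $(a+1,1^b)$.
The first building block is the matrix
\begin{equation}
\sS=\bigl(s_{(a|b)}\bigr)_{0\le a,b<n}.
\end{equation}
We write $\wedge^r\sS$ for the matrix of its $r\times r$ minors, with $\wedge^0\sS=(1)$.
By Giambelli's formula~\cite{Macdonald}, the minor with rows $\ba=(a_1>\dots>a_r)$ and columns $\bb=(b_1>\dots>b_r)$ is the Schur function $s_{(\ba|\bb)}$ with these Frobenius coordinates.

The second building block is a rank.
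For a matrix $\mathsf A$ with entries in $\cO$, put
\begin{equation}\label{rkF}
\rk_F\mathsf A=\operatorname{rank}\bigl(\langle F,\,p_\mu p_\nu\,\mathsf A_{ij}\rangle\bigr)_{(\mu,i),(\nu,j)},\qquad |\mu|,|\nu|\le n .
\end{equation}
This is the rank of the complex bilinear form $(x,y)\mapsto\langle F,x^\top\mathsf Ay\rangle$ on vectors with entries in $\cO$.
It is therefore additive over direct sums, and unchanged by transposition and by adding zero rows or columns.
It is also unchanged when $\mathsf A$ is replaced by an \emph{equivalent} matrix $\mathsf G\mathsf A\mathsf G'$, with $\mathsf G,\mathsf G'$ invertible over $\cO$.

\subsection{The minimal MPO}

Let $c$ be the number of cuts, so that $c=1$ for an open chain and $c=2$ for a ring.
Put $\sS_1=\sS$ and $\sS_2=\sS\oplus\sS^\top$.

\begin{theorem}\label{main}
Let $f$ have weight at most $n$, and let $\ell=3(n+1)^2$.

(a) Divide an open chain or a ring into two intervals of at least $\ell$ sites each.
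The operator Schmidt rank of $f(Q)$ between them is
\begin{equation}\label{chi}
\chi_c(f)=\sum_{r\ge0}\kappa^r\,\rk_F\bigl(\wedge^r\sS_c\bigr).
\end{equation}

(b) On an open chain with $L\geq2\ell$ sites,
\begin{equation}\label{mpo}
f(Q)=\Phi\;\Gamma^{\ell+1}\,\Gamma^{\ell+2}\cdots\Gamma^{L-\ell}\;\Psi .
\end{equation}
Here $\Gamma^j$ is one fixed $\chi_1(f)\times\chi_1(f)$ matrix of one-site operators, placed on site $j$.
The entries of the row $\Phi$ and of the column $\Psi$ act on the first and on the last $\ell$ sites.
\end{theorem}

The right-hand side of~\eqref{chi} does not contain the $R$-matrix.
For example, every polynomial has the same bond dimension in the Heisenberg chain as in a nondegenerate XYZ chain.

The tensor $\Gamma$ is constructed as follows.
Let $K_{[i,j]}$ be the part of $K$ made of the densities~\eqref{dens} contained in $[i,j]$, and put
\begin{equation}\label{ZJ}
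Z_\partial=e^{-K_{[1-n,0]}-K_{[1,n]}}\,e^{K_{[1-n,n]}},\qquad J=e^{-K_{[2,n+1]}}\,e^{K_{[1,n+1]}} .
\end{equation}
Let $\cY=\cO\otimes\End(V^{\otimes n})$.
Let $\cY_0$ consist of those $y\in\cY$ for which $\langle F,p_\mu\tr_{1,\dots,n}[(1\otimes y)Z_\partial]\rangle=0$ for all $\mu$.
The bond space is $\cY/\cY_0$, and
\begin{equation}\label{Gamma}
\Gamma=\sum_{s,s'}\Gamma_{ss'}\,|s\rangle\langle s'|,\qquad
\Gamma_{ss'}\,y=\tr_{n+1}\bigl[(|s'\rangle\langle s|\otimes y)\,J\bigr].
\end{equation}

\subsection{Explicit bond dimensions}

We denote the coefficient of $q^m$ in a series by $[q^m]$.

\begin{theorem}\label{count}
(a) Let $Q$ be a linear combination of $Q_2,\dots,Q_k$ in which the coefficient of $Q_k$ is nonzero.
Every polynomial $f$ of degree exactly $m\geq1$ in $Q$ satisfies
\begin{equation}\label{single}
\chi_c(f)=[q^m]\;\frac1{(1-q)^2}\prod_{j\ge1}\bigl(1+\kappa q^{2j-1}\bigr)^{c(k-1)} .
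\end{equation}

(b) The maximum of $\chi_c(f)$ over all polynomials of weight at most $n$ is
\begin{equation}\label{max}
\chi_c^{\max}(n)=[q^n]\;\frac{1+q}{1-q}\prod_{j\ge1}\frac{(1+\kappa q^{2j-1})^{c}}{1-q^{2j}} .
\end{equation}
It is attained on a nonempty Zariski-open set of polynomials.
\end{theorem}

For $m=c=1$, formula~\eqref{single} gives $\kappa(k-1)+2$, the bond dimension of~\cite{YF}.
For $Q_4$ of the spin-1 Takhtajan--Babujian chain this is $26$, the fixed-length value reported in~\cite{ZY}.
For a square it gives $\chi_1(Q_k^2)=3+2\kappa(k-1)+\kappa^2\binom{k-1}2$.

Table~\ref{tab} lists the first coefficients for spin $1/2$.
The first seven values for $H^n$ agree with those obtained by numerical fitting for an XXZ Hamiltonian in~\cite{FND}, as tabulated in~\cite{HMS}.

\begin{table}[ht]
\centering
\begin{tabular}{l|rrrrrrrr}
$n$&1&2&3&4&5&6&7&8\\\hline
$\chi_1(H^n)$&5&9&16&32&51&79&110&159\\
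$\chi_1(Q_3^n)=\chi_2(H^n)$&8&24&46&104&222&385&662&1092\\
$\chi_1^{\max}(n)$&5&9&16&33&56&89&131&202
\end{tabular}
\caption{Minimal bond dimensions for $d=2$, from~\eqref{single} and~\eqref{max}.}\label{tab}
\end{table}

The growth rates follow from the generating functions.
Put $\gamma=\int_0^\infty\log(1+\kappa e^{-x})\,dx=-\mathrm{Li}_2(-\kappa)$.
For $q=e^{-\epsilon}$ and $\epsilon\to0$, the logarithms of $\prod_j(1+\kappa q^{2j-1})$ and $\prod_j(1-q^{2j})^{-1}$ are asymptotic to $\gamma/(2\epsilon)$ and $\pi^2/(12\epsilon)$.
The Hardy--Ramanujan Tauberian theorem~\cite{HR} states that $a_j\ge0$ and $\log\sum_ja_je^{-j\epsilon}\sim C/\epsilon$ imply $\log\sum_{j\le n}a_j\sim2\sqrt{Cn}$.
Both~\eqref{single} and~\eqref{max} are partial sums of this kind.
Hence, for fixed $k$,
\begin{equation}\label{asym}
\log\chi_c(Q_k^m)\sim\sqrt{2c\gamma(k-1)m},\qquad
\log\chi_c^{\max}(n)\sim\sqrt{\bigl(2c\gamma+\pi^2/3\bigr)n}.
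\end{equation}
For the open Heisenberg chain, $\log\chi_1(H^n)\sim\sqrt{2\gamma n}$ with $\sqrt{2\gamma}\approx1.97$.
In particular, $H^n$ has no exact MPO of bond dimension polynomial in $n$ on long chains, in spite of integrability.

\section{Proof of the bond dimensions}

The \emph{Schmidt matrix} of an operator $X$ on two regions is its coefficient matrix in a product basis, $X=\sum_{i,j}\hat X_{ij}\,x_iy_j$.
For a single cut, we let the rows refer to the right region.
Multiplying $X$ from either side by an invertible operator on one region replaces $\hat X$ by an equivalent matrix.

\subsection{A Schur function identity for $R$-matrices}

Let $\cP=\mathbb C[[u_1,\dots,u_n]]$, with maximal ideal $\mathfrak m$.
The symmetric group $\fS_n$ permutes the variables, and $\pi_i$ exchanges $u_i$ and $u_{i+1}$.
On the sites $1-n,\dots,n$, cut between $0$ and $1$, define
\begin{equation}\label{W}
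W=W_n\cdots W_1,\qquad W_i=\cR_{i-n}(u_i)\,\cR_{i-n+1}(u_i)\cdots\cR_{i-1}(u_i).
\end{equation}
This is an $n\times n$ array of crossings.
Line $i$ has spectral parameter $u_i$, enters at site $i$ and leaves at site $i-n$.
It crosses $n$ lines of parameter $0$, which we call vertical.
Repeated use of~\eqref{ybe} gives
\begin{equation}\label{exch}
(\pi_iW)\,\cR_i(u_{i+1}-u_i)=\cR_{i-n}(u_{i+1}-u_i)\,W .
\end{equation}

Again by~\eqref{ybe}, the maps $X\mapsto\cR_i(u_i-u_{i+1})\,\pi_iX$ define an action of $\fS_n$ on $\cE=\cP\otimes\End(V^{\otimes n})$.
Let $G$ be the average of the identity operator under this action.
Then
\begin{equation}\label{G}
G(0)=1,\qquad \pi_iG=\cR_i(u_{i+1}-u_i)\,G .
\end{equation}
By~\eqref{exch} and~\eqref{G}, the operator $\widetilde W=(G^{-1}\otimes1)\,W\,(1\otimes G)$ is symmetric in $u_1,\dots,u_n$.
The main step of the proof is the following normal form.

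\begin{proposition}\label{nf}
Over the ring $\cP^{\fS_n}$ of symmetric power series, the Schmidt matrix of $\widetilde W$ is equivalent to
\begin{equation}\label{normal}
\bigoplus_{r=0}^n\bigl(\wedge^r\sS\bigr)^{\oplus\kappa^r},
\end{equation}
with the Schur functions evaluated at $u_1,\dots,u_n$.
\end{proposition}

The proof is in Appendix~\ref{A}.
It lets divided differences act through a regular $R$-matrix.
This idea underlies the Schur--Weyl duality of Kang, Kashiwara and Kim~\cite{KKK}, which suggested the proposition to us.
The gauge $G$ plays a role similar to that of the factorizing twist of~\cite{MS}.
No result of those papers is needed here.

\subsection{Proof of Theorem~\ref{main}}

Call the two intervals $A$ and $B$, and let $K_A$ and $K_B$ collect the terms of $K$ contained in them.
Appendix~\ref{B} establishes three facts.
\begin{enumerate}
\item For one cut, $Z=e^{K_A}e^{K_B}Z_\partial$, where $Z_\partial$ is the operator~\eqref{ZJ} placed at the cut.
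On a ring there are two such factors, with disjoint supports.
\item Write $e^{K_A}=\sum_{|\mu|\le n}p_\mu E^A_\mu$.
Let $x_i$ be a basis of operators on the sites of $A$ that are among the $n$ nearest to a cut.
Then the operators $E^A_\mu x_i$ are linearly independent.
The same holds for $E^B_\nu y_j$ in $B$.
\item The Schmidt matrices of $Z_\partial$ and $\widetilde W$ are equivalent over $\cO$, after adding zero rows and columns.
\end{enumerate}
For one cut, the first fact gives
\begin{equation}\label{decomp}
f(Q)=\sum_{\mu,i,\nu,j}\bigl\langle F,\,p_\mu p_\nu(\hat Z_\partial)_{ij}\bigr\rangle\,(E^A_\mu x_i)\,(E^B_\nu y_j).
\end{equation}
By the second fact, the Schmidt rank of $f(Q)$ is $\rk_F\hat Z_\partial$.
By the third fact and Proposition~\ref{nf}, we may replace $\hat Z_\partial$ by~\eqref{normal}.
This proves~\eqref{chi} for $c=1$.

On a ring, $A$ lies to the right of one cut and to the left of the other.
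The same argument then applies with $\hat Z_\partial\otimes\hat Z_\partial^\top$ in place of $\hat Z_\partial$.
Since $\wedge^r(\sS\oplus\sS^\top)=\bigoplus_s\wedge^s\sS\otimes\wedge^{r-s}\sS^\top$, we obtain~\eqref{chi} for $c=2$.
Part (b) is proved in Appendix~\ref{C}.\qed

\subsection{Proof of Theorem~\ref{count}}

Both parts use the same count.
Suppose that the rows and columns of a matrix carry the same labels, and that $N_w$ labels have \emph{level} $w\geq0$.
Suppose also that an entry vanishes when its levels satisfy $w+w'>2m$.
Every nonzero entry then has $w\le m$ or $w'<m$, so
\begin{equation}\label{level}
\operatorname{rank}\le\sum_{w\le m}N_w+\sum_{w<m}N_w=[q^m]\,\frac{1+q}{1-q}\sum_wN_wq^w .
\end{equation}
The matrix is block anti-triangular, so its rank is at least the sum of the ranks of the blocks $(w,2m-w)$.
Thus equality holds in~\eqref{level} if the blocks $(w,2m-w)$ and $(2m-w,w)$ have rank $N_w$ for every $w\le m$.
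We apply this to the direct sum of the matrices~\eqref{rkF} in~\eqref{chi}, where the $r$-th one is repeated $\kappa^r$ times.

\paragraph{Part (a).}
Here $n=m(k-1)$ and $F=\varphi(\sum_{j<k}c_jp_j)$, where $\deg\varphi=m$ and $c_{k-1}\ne0$.
Pairing with $F$ amounts to substituting $p_j=jc_jt$, with $p_j=0$ for $j\geq k$, and applying $\varphi(\partial_t)$ at $t=0$.
The substitution maps $\cO$ onto $\mathbb C[t]/(t^{m+1})$.
We may therefore compute $\rk_F$ over this ring, with powers of $t$ in place of the $p_\mu$.

Put $\omega(z)=\sum_jc_jz^j$.
The generating function of the hook Schur functions~\cite{Macdonald} becomes
\begin{equation}\label{hook}
\sum_{a,b}(-1)^bs_{(a|b)}z^ay^b=\frac{e^{t(\omega(z)-\omega(y))}-1}{z-y}
=\frac{\omega(z)-\omega(y)}{z-y}\sum_{a,b}\frac{t^{a+b+1}}{a+b+1}\,\frac{\omega(z)^a}{a!}\,\frac{(-\omega(y))^b}{b!}.
\end{equation}
The prefactor is $\sum_{i=0}^{k-2}z^i\beta_i(y)$, with $\deg\beta_i=k-2-i$.
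For $0\le i\le k-2$ and $0\le a<m$, the polynomials $z^i\omega^a$ form a basis of the polynomials of degree less than $n$.
So do the $\beta_i\omega^a$.
Hence $\sS_c$ is equivalent to the direct sum of $c(k-1)$ copies of $\bigl(t^{a+b+1}/(a+b+1)\bigr)_{0\le a,b<m}$.
At $t=1$ this is a direct sum $\mathsf H$ of Hilbert matrices, which is positive definite.

A label now consists of a power $t^i$ and a set $\ba$ of $r$ rows of $\mathsf H$.
Give it the level $w=2i+\sum_{a\in\ba}(2a+1)$, where $a$ is the position of a row within its copy.
The entry between two labels is $\varphi(\partial_t)\,t^{(w+w')/2}|_{t=0}$ times a minor of $\mathsf H$.
It vanishes for $w+w'>2m$.

Fix $w\le m$.
At this level, $\ba$ determines $i$.
To each row $(t^i,\ba)$ assign the column $(t^{i+m-w},\ba)$, which has level $2m-w$.
For each $r$, the resulting square block is a nonzero multiple of a principal submatrix of $\wedge^r\mathsf H$, so it is invertible.
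The block $(2m-w,w)$ is treated in the same way, and equality holds in~\eqref{level}.
Through order $q^m$,
\[
\sum_wN_wq^w=\frac1{1-q^2}\prod_{j\ge1}(1+\kappa q^{2j-1})^{c(k-1)},
\]
which gives~\eqref{single}.

\paragraph{Part (b).}
Give the label $(\mu,\ba)$ the level $w=2|\mu|+\sum_{a\in\ba}(2a+1)$.
An entry pairs $F$ with a homogeneous function of degree $(w+w')/2$, so~\eqref{level} applies with $m=n$.
Through order $q^n$, we have $\sum_wN_wq^w=\prod_j(1+\kappa q^{2j-1})^c/(1-q^{2j})$.
Thus~\eqref{max} is an upper bound.
Maximal rank is a Zariski-open condition, so it remains to find one $F$ that attains the bound.

Consider the real space of points $(p_1,\dots,p_n)$ with $p_j\in\mathrm i^{\,j-1}\mathbb R$, and set $p_j=0$ for $j>n$.
On this space, complex conjugation sends $p_j$ to $(-1)^{j-1}p_j$, and hence $s_{(a|b)}$ to $s_{(b|a)}$.
So $\sS$ is Hermitian.
At the point $(1,0,\dots,0)$ its entries are $1/[(a+b+1)\,a!\,b!]$, and it is positive definite.
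Choose a small ball $\Omega$ around this point on which $p_1>0$ and $\sS$ is positive definite.
Then $\wedge^r\sS_c$ is also positive definite on $\Omega$.

Define $F$, homogeneous of degree $n$, by $\langle F,\psi\rangle=\int_\Omega\psi$ for all $\psi$ of degree $n$.
Fix $w\le n$, and assign to each row $(\mu,\ba)$ of level $w$ the column $(\mu\cup1^{n-w},\ba)$.
Up to signs of the columns, the resulting square block has entries
\[
\int_\Omega p_1^{\,n-w}\,p_\mu\,\overline{p_\nu}\;(\wedge^r\sS_c)_{\ba\bb}.
\]
It is positive definite, because the $p_\mu$ are linearly independent functions on $\Omega$.
Exchanging rows and columns handles the block $(2n-w,w)$.
Equality therefore holds in~\eqref{level}.\qed

\section{Summary and Outlook}

We have found the minimal bulk bond dimension for every polynomial in the local charges of a nondegenerate Yang--Baxter chain, together with an MPO of that size.
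The charges enter as power sums, and the cut enters through the Frobenius coordinates of Schur functions.
The $R$-matrix affects the tensor but not its size.

Three questions remain open.
First, the tensor~\eqref{Gamma} is obtained by finite linear algebra, and we have no closed form for its entries like the Catalan numbers of~\cite{YF}.
Second, our proof needs $\det g\ne0$, which excludes the XX and Hubbard chains, and it does not treat cuts close to the ends of the chain.
Third, we do not know whether a nondegenerate nonintegrable chain must violate~\eqref{single} for some power of $H$.
If it must, the Schmidt ranks of $H^n$ would characterize integrability in this class.

\appendix

\section{Rigorous proof of the normal form}\label{A}

Let $\tr_-$ be the trace over the left $n$ sites, and define maps $\cE\to\cE$ by
\[
\cC(y)=\tr_-[(y\otimes1)W],\qquad \widetilde\cC(y)=\tr_-[(y\otimes1)\widetilde W]=\cC(yG^{-1})\,G .
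\]
In trace-dual bases, the matrix of $\widetilde\cC$ is the Schmidt matrix of $\widetilde W$.
Its entries are symmetric series.
The element $\Theta=\widetilde\cC(1)$ is symmetric, and it is invertible because $\Theta(0)=d^n\cdot1$.

For $0\le r\le n$, define the subalgebra
\[
\cA_r=\{G^{-1}xG:\ x\in\cE\text{ acts only on the sites }1,\dots,r\}.
\]
It is a free $\cP$-module, and $\cA_0=\cP\cdot1$, $\cA_n=\cE$.

\subsection{Divisibility}

For a single crossing, put $C(u)y=\tr_1[(y\otimes1)\cR(u)]$.
Then $C(u)1=d\cdot1+O(u)$, and $C(u)\tau^\alpha$ equals $u\sum_\beta g_{\alpha\beta}\tau^\beta+O(u^2)$ plus an $O(u)$ multiple of $1$.
Since $\det g\neq0$, in the basis $1,\tau^\alpha$ we have
\[
C(u)=(\text{invertible power series})\cdot\operatorname{diag}(1,u,\dots,u).
\]

Label the $2n$ tensor factors of $\End(V^{\otimes n})\cong V^{\otimes n}\otimes V^{*\otimes n}$ by the $2n$ lines of $W$.
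The argument of $\cC$ is contracted with the incoming ends of the vertical lines and the outgoing ends of the lines $1,\dots,n$.
Its value carries the opposite ends.
Each vertical line meets the lines $1,\dots,n$ in this order.
Hence $\cC=\cC_n\cdots\cC_1$, where $\cC_i$ is a product of $n$ copies of $C(u_i)$, each acting on line $i$ and one vertical line.
It follows that $u_i^n\,\cC_i^{-1}$ is a power series, and that
\begin{equation}\label{det}
\det\widetilde\cC=(\text{unit})\cdot(u_1\cdots u_n)^{n\kappa d^{2n-2}} .
\end{equation}

\begin{lemma}\label{div}
For each $X\in\cA_r$ there is a unique $\eta\in\cE$ with $\widetilde\cC(\eta)=(u_1\cdots u_r)^n\,\Theta X$.
\end{lemma}

\begin{proof}
Write $X=G^{-1}xG$, and let $\rho_x$ be right multiplication by $x$.
This map acts only on the factors labelled by the lines $1,\dots,r$, so it commutes with $\cC_n\cdots\cC_{r+1}$.
Put $\cC'=\cC_r\cdots\cC_1$.
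Then $y=(u_1\cdots u_r)^n\,\cC'^{-1}\rho_x\,\cC'(G^{-1})$ lies in $\cE$, and
\[
\cC(y)=(u_1\cdots u_r)^n\,\cC(G^{-1})\,x=(u_1\cdots u_r)^n\,\Theta\,G^{-1}x .
\]
Take $\eta=yG$.
Uniqueness follows from~\eqref{det}.
\end{proof}

\subsection{A basis of operators}

Let $\partial_i=(1-\pi_i)/(u_i-u_{i+1})$.
By~\eqref{G},
\begin{equation}\label{conj}
\pi_i(G^{-1}xG)=G^{-1}\,\cR_i^{-1}(\pi_ix)\,\cR_i\,G,\qquad \cR_i=\cR_i(u_{i+1}-u_i).
\end{equation}
Thus $\cA_r$ is stable under $\pi_i$ for $i\ne r$.
It is also stable under $\partial_i$ for $i\neq r$, because $x-\cR_i^{-1}(\pi_ix)\cR_i$ vanishes at $u_i=u_{i+1}$.

Define
\[
X_1^\alpha=G^{-1}\tau_1^\alpha G,\qquad X^\alpha_{j+1}=\partial_jX^\alpha_j\in\cA_{j+1}\quad(1\le j<n).
\]
By~\eqref{conj}, $X_1^\alpha$ is symmetric in $u_2,\dots,u_n$.
Hence $X_j^\alpha$ is its Newton divided difference in $u_1,\dots,u_j$.
It is symmetric in these variables, and also in $u_{j+1},\dots,u_n$.

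Equation~\eqref{conj} shows that $X^\alpha_{j+1}(0)$ equals $[X_j^\alpha(0),h_j]$ plus an operator on the first $j$ sites.
With~\eqref{nest} we get
\[
X_j^\alpha(0)=\sum_\beta(M_1\,g\cdots M_{j-1}\,g)^{\alpha\beta}\,\tau_j^\beta+(\text{an operator on the first }j-1\text{ sites}).
\]
The matrix in parentheses is invertible.
Therefore $1$ and the $X_j^\alpha(0)$ generate $\End(V^{\otimes j})$ as a left module over $\End(V^{\otimes(j-1)})$.
By Nakayama's lemma,
\begin{equation}\label{step}
\cA_j=\cA_{j-1}+\sum_\alpha\cA_{j-1}X_j^\alpha .
\end{equation}

For $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_r)$, let $\Pi^{\boldsymbol\alpha}\in\cA_r$ be the average of $X_1^{\alpha_1}\cdots X_r^{\alpha_r}$ over the permutations of $u_1,\dots,u_r$.
It is invariant under $\fS_r\times\fS_{n-r}$.
For $r=0$ we put $\Pi^\emptyset=1$.
For $r\geq1$, let $\cN_r\subset\cA_r$ be the smallest $\cP$-module that contains $\cA_{r-1}$ and is stable under $\partial_1,\dots,\partial_{r-1}$.

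\begin{lemma}\label{span}
For $1\le r\le n$, we have $\cA_r=\cN_r+\sum_{\boldsymbol\alpha}\cP\,\Pi^{\boldsymbol\alpha}$, where $\boldsymbol\alpha$ has length $r$.
\end{lemma}

\begin{proof}
The element $\Pi^{\boldsymbol\alpha}$ agrees with $X_1^{\alpha_1}\cdots X_r^{\alpha_r}$ modulo $\mathfrak m\cA_r$.
By Nakayama's lemma, it is enough to prove the statement for these products.
For $r=1$ it is~\eqref{step}.
For $r\ge2$, it follows by induction from~\eqref{step} once we know that $\cN_{r-1}X_r^\alpha\subset\cN_r$.

Consider the $\cP$-module of all $Y\in\cA_{r-1}$ with $YX_r^\alpha\in\cN_r$.
It is stable under $\partial_1,\dots,\partial_{r-2}$, because $X_r^\alpha$ is symmetric in $u_1,\dots,u_r$.
Next, $\cA_{r-2}$ is generated by the elements $Y=G^{-1}xG$ with $x$ a constant operator on the first $r-2$ sites.
Such a $Y$ is invariant under $\pi_{r-1}$ by~\eqref{conj}, so
\[
YX_r^\alpha=\partial_{r-1}(YX_{r-1}^\alpha)\in\partial_{r-1}\cA_{r-1}\subset\cN_r .
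\]
The module therefore contains $\cA_{r-2}$, and hence $\cN_{r-1}$.
\end{proof}

We now use the basis theorem for Grassmannians~\cite[Section 14.6]{Fulton}.
The ring $\cP^{\fS_r\times\fS_{n-r}}$ is a free module over $\cP^{\fS_n}$, with the basis of Schur polynomials
\[
e_\ba=\frac{\det(u_i^{a_j})_{1\le i,j\le r}}{\prod_{1\le i<j\le r}(u_i-u_j)},\qquad n>a_1>\dots>a_r\ge0 .
\]
We can thus expand $\Pi^{\boldsymbol\alpha}=\sum_\ba e_\ba\,\Pi^{\boldsymbol\alpha}_\ba$ with fully symmetric $\Pi^{\boldsymbol\alpha}_\ba\in\cE$.

\begin{lemma}\label{basis}
The elements $\Pi^{\boldsymbol\alpha}_\ba$, for all $r$, $\boldsymbol\alpha$ and $\ba$, form a basis of $\cE$ over $\cP$.
\end{lemma}

\begin{proof}
Their $\cP$-span contains every $\Pi^{\boldsymbol\alpha}$.
It is stable under all $\partial_i$, since the generators are symmetric.
By Lemma~\ref{span} and induction on $r$, it contains every $\cA_r$, so it equals $\cE$.
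The number of generators is $\sum_r\kappa^r\binom nr=d^{2n}$, which is the rank of $\cE$.
\end{proof}

\subsection{Proof of Proposition~\ref{nf}}

Cramer's rule and the bialternant formula give, for every $i$ and every $a\geq 0$,
\[
u_i^{n+a}=\sum_{b=0}^{n-1}(-1)^b\,s_{(a|b)}\,u_i^{n-1-b}.
\]
Insert this in the determinant that defines $e_\ba$.
The Cauchy--Binet formula yields
\begin{equation}\label{mult}
(u_1\cdots u_r)^n\,e_\ba=\sum_\bb(\wedge^r\sS)_{\ba\bb}\;e'_\bb .
\end{equation}
Here $e'_\bb$ is the basis element with exponents $n-1-b_j$, multiplied by a sign that depends only on $\bb$.

Let $\eta^{\boldsymbol\alpha}$ be the element given by Lemma~\ref{div} for $X=\Pi^{\boldsymbol\alpha}$.
By uniqueness, it is invariant under $\fS_r\times\fS_{n-r}$.
Expand $\eta^{\boldsymbol\alpha}=\sum_\bb e'_\bb\,\eta^{\boldsymbol\alpha}_\bb$ with symmetric coefficients.
Since $\widetilde\cC$ and $\Theta$ are symmetric, we can compare the coefficients of $e'_\bb$ by means of~\eqref{mult}:
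\[
\widetilde\cC(\eta^{\boldsymbol\alpha}_\bb)=\sum_\ba\Theta\,\Pi^{\boldsymbol\alpha}_\ba\;(\wedge^r\sS)_{\ba\bb}.
\]
In matrix form this reads $\widetilde\cC\,\mathsf G'=\mathsf G\,\mathsf D$, where $\mathsf D$ is the matrix~\eqref{normal}.
The columns of $\mathsf G'$ are the $\eta^{\boldsymbol\alpha}_\bb$, and those of $\mathsf G$ are the $\Theta\Pi^{\boldsymbol\alpha}_\ba$.
Both are square matrices over $\cP^{\fS_n}$, and $\mathsf G$ is invertible by Lemma~\ref{basis}.

Finally, Giambelli's formula gives $\det\sS=s_{(n^n)}=(u_1\cdots u_n)^n$.
For $r\geq1$ we have $\det\wedge^r\sS=(\det\sS)^{\binom{n-1}{r-1}}$, and $\sum_{r\geq1}\kappa^r\binom{n-1}{r-1}=\kappa d^{2n-2}$.
By~\eqref{det}, $\det\mathsf D$ and $\det\widetilde\cC$ differ by a unit.
Hence $\det\mathsf G'$ is a unit, and $\mathsf G'$ is invertible as well.\qed

\section{Boundary treatment}\label{B}

We prove the three facts used in the proof of Theorem~\ref{main}.
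All computations are modulo $\mathfrak m^{n+1}$.

\subsection{Splitting at a cut}

Call a term \emph{elementary} if it is a homogeneous polynomial of some degree $w\ge1$ in the $u_i$, times an operator on an interval of at most $w+1$ sites.
The operator $K$ is a sum of elementary terms.
The commutator of two such terms vanishes unless their intervals overlap, and then it is elementary on the union.

Write $K=K_A+K_B+K_\partial$, where $K_\partial$ collects the terms that cross a cut.
The operator $Y(s)=e^{-s(K_A+K_B)}e^{sK}$ satisfies
\[
\frac{dY}{ds}=\bigl(e^{-s\operatorname{ad}(K_A+K_B)}K_\partial\bigr)\,Y,\qquad Y(0)=1 .
\]
Each nested commutator on the right lives on an interval of at most $n+1$ sites that crosses a cut.
For one cut, $Y(1)$ thus acts only on the $n$ sites on either side, and it depends only on the terms of $K$ inside this window.
Hence $Y(1)=Z_\partial$.
For two cuts the windows are disjoint, and $Y(1)$ factorizes.
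This is the first fact.

\subsection{Linear independence}

The operator $E^A_\mu$ is a positive multiple of the symmetrized product of the charges $Q_{\mu_i+1}$, restricted to $A$.
Suppose that $\sum_\mu E^A_\mu\xi_\mu=0$, where the $\xi_\mu$ act on the sites next to the cuts and are not all zero.
Among the $\mu$ with $\xi_\mu\ne0$, choose a partition $\lambda$ with the largest number $l\le n$ of parts.

Reserve $n+1$ sites at each end of $A$.
Between them, place $l$ test intervals of $n+1$ sites, separated from each other and from the reserved sites by at least $2n$ sites.
This requires at most $(n+1)(3n+2)\le\ell$ sites.

Reduce the charges to a test interval by taking the normalized trace over all other sites.
By~\eqref{top}, the reductions of $1,Q_2,\dots,Q_{n+1}$ are linearly independent.
So there are functionals $\theta_1,\dots,\theta_n$ on the interval with $\theta_k(1)=0$ and $\theta_k(Q_{j+1})=\delta_{jk}$.
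Apply $\theta_{\lambda_i}$ on the $i$-th test interval, and the normalized trace on all remaining sites that are not reserved.

A density meets at most one test interval.
A product of fewer than $l$ densities thus misses one of them and gives zero.
A product of $l$ densities contributes only if each test interval is met by exactly one factor.
In that case the factors have disjoint supports, which avoid the reserved sites.
The result is therefore a positive multiple of $\xi_\lambda$.
This forces $\xi_\lambda=0$, a contradiction, and proves the second fact.

\subsection{From the charges to the $R$-matrices}

Products of transfer matrices are a standard way to generate exponentials of the charges~\cite{KS,Pozsgay}.
We need an open-chain version.
Take an auxiliary open chain with more than $2n+1$ sites on each side of the cut between $0$ and $1$.
Let $U(u)=\cdots\cR_{-1}(u)\cR_0(u)\cR_1(u)\cdots$ be the product over all its bonds.
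By~\eqref{dens}, $U^{-1}U'=\sum_ku^{k-1}Q_{k+1}$ for a suitable choice of boundary terms.
The Magnus and Baker--Campbell--Hausdorff expansions then give
\[
\log\bigl(U(u_n)\cdots U(u_1)\bigr)=K+(\text{iterated commutators of the charges}).
\]

Expand $[Q_k,Q_l]$ in products of the $\tau^\alpha$.
A product that is not contained in the first or last $k+l-1$ sites has the same coefficient as on a long ring, namely zero.
Consequently, the iterated commutators are sums of elementary terms within $n+1$ sites of the ends.
They lie outside the window of the cut.
The splitting argument above now shows that $U(u_n)\cdots U(u_1)$ equals $Z_\partial$ multiplied by invertible operators on the two halves.

On the other hand, $U(u_i)=U_i^-\,W_i\,U_i^+$, where $U_i^-$ acts on the sites $\le i-n$ and $U_i^+$ on the sites $\ge i$.
The factor $U_i^-$ commutes with $W_j$ for $j>i$, and $U_i^+$ commutes with $W_j$ for $j<i$.
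Therefore
\[
U(u_n)\cdots U(u_1)=(U_n^-\cdots U_1^-)\;W\;(U_n^+\cdots U_1^+).
\]

Let $\mathsf A$ and $\mathsf B$ be the Schmidt matrices of $Z_\partial$ and $\widetilde W$ on the auxiliary chain.
They differ from those on the window only by zero rows and columns.
We have shown that $\mathsf G\mathsf A=\mathsf B\mathsf G'$, with $\mathsf G,\mathsf G'$ invertible over $\cP/\mathfrak m^{n+1}$.
Both $\mathsf A$ and $\mathsf B$ are symmetric in the $u_i$, so we may average this identity over $\fS_n$.
Averaging does not change the constant terms of $\mathsf G$ and $\mathsf G'$, so they become invertible matrices over $\cO$.
This is the third fact.

\section{Recursion equation for the MPO}\label{C}

We prove Theorem~\ref{main}(b).
For $\ell\le j\le L-\ell$, cut the open chain after site $j$ and write $Z=e^{K_{\le j}}e^{K_{>j}}Z_{\partial,j}$.
For $y\in\cY$, placed on the sites $j+1,\dots,j+n$, define an operator on the first $j$ sites by
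\[
\Phi_j(y)=\bigl\langle F,\ e^{K_{\le j}}\tr_{j+1,\dots,j+n}[\,y\,Z_{\partial,j}]\bigr\rangle .
\]
By linear independence, the kernel of $\Phi_j$ is $\cY_0$ for every $j$.
By the definition of $\cY_0$, we have $\dim\cY/\cY_0=\rk_F\hat Z_\partial=\chi_1(f)$.

The splitting argument of Appendix~\ref{B} also shows that $e^{-K_{>j+1}}e^{K_{>j}}$ is the operator $J$ of~\eqref{ZJ}, placed on the sites $j+1,\dots,j+n+1$.
Call it $J_j$.
For $j<L-\ell$ we then have
\[
e^{K_{\le j+1}}Z_{\partial,j+1}=e^{-K_{>j+1}}Z=J_j\,e^{K_{\le j}}Z_{\partial,j}.
\]
The last two factors do not act on site $j+n+1$.
Inserting this identity in the definition of $\Phi_{j+1}$ gives the recursion
\[
\Phi_{j+1}(y)=\sum_{s,s'}\Phi_j(\Gamma_{ss'}\,y)\otimes|s\rangle\langle s'| ,
\]
with $\Gamma_{ss'}$ as in~\eqref{Gamma}.

If $y\in\cY_0$, the left-hand side vanishes, so $\Gamma_{ss'}y\in\cY_0$.
Thus $\Gamma$ acts on $\cY/\cY_0$.
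In a basis of this space, $\Phi_j$ is a row of $\chi_1(f)$ operators, and $\Phi_{j+1}=\Phi_j\Gamma^{j+1}$.
By~\eqref{decomp}, $f(Q)=\Phi_{L-\ell}\Psi$ for a column $\Psi$ of operators on the last $\ell$ sites.
This proves~\eqref{mpo} with $\Phi=\Phi_\ell$.\qed

\end{document}
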